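\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{cite}

\newtheorem{observation}{Observation}
\newcommand{\memb}{\mathrm{memb}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Next}{\mathrm{Next}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{A Constant-Factor Approximation for Minimum-Membership Unit-Disk Coverage and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $P$ be a set of $n$ points and $S$ a set of $m$ unit disks in the plane. In the minimum-membership coverage problem, we must cover $P$ by a subset of $S$ so that the largest number of chosen disks containing one point of $P$ is as small as possible. Approximating it within a factor smaller than $2$ is NP-hard. The best known ratio has been $O(\log n)$, which holds for all set systems, and the existence of a constant ratio was open even for instances whose optimum is a constant. We give a deterministic polynomial-time constant-factor approximation algorithm, with no restriction on the optimum. It also works when membership is measured on a second, arbitrary point set, and it yields constant ratios for the corresponding hitting set and dominating set problems. The natural linear program has an integrality gap of $\Omega(\log n)$, and we do not use it. Instead, we adapt a pruning rule of Liu and Wang to turn disks into intervals, and we approximate the resulting 1D problem by dynamic programming over summaries of $O(\log n)$ bits.
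\end{abstract}

\keywords{disk coverage, minimum membership, unit-disk, line-separable, approximation algorithms}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of points and $S$ a set of disks in the plane. The {\em membership} of a point in a subset $S'\subseteq S$ is the number of disks of $S'$ that contain it. The {\em minimum-membership coverage} problem is to find a subset that covers $P$ and minimizes the largest membership of a point of $P$. Kuhn et al.~\cite{Kuhn} introduced the problem for general set systems as a model of interference in cellular networks. For $n$ points they gave an $O(\log n)$-approximation, and they showed that a logarithmic factor is unavoidable in that generality.

The geometric problem was first studied by Erlebach and van Leeuwen~\cite{EvL}. They proved that no ratio smaller than $2$ is possible for unit disks or unit squares unless P${}={}$NP. For unit squares they gave a $5$-approximation whose running time is polynomial when the optimum is a constant. Bandyapadhyay, Lochet, Saurabh, and Xue~\cite{BLSX} obtained a constant ratio for unit squares without this restriction, as well as a PTAS for half-planes. Their results hold for the {\em generalized} problem, in which membership is measured on a second point set $Q$. Govindarajan and Sarkar~\cite{GS} improved the guarantee for unit squares to $16\cdot\opt+36$.

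In the related {\em minimum-ply} problem, membership is measured at every point of the plane. Biedl, Biniaz, and Lubiw~\cite{BBL} gave $2$-approximations for unit squares and unit disks when the optimum is a constant. Constant ratios for all values of the optimum were later found for unit squares~\cite{DKM} and for unit disks~\cite{BLSX}. That problem is easier to approximate, because many disks in a small area always produce a large ply, whereas they need not share any point of $P$ or $Q$.

For minimum membership with unit disks, we know of no ratio better than the $O(\log n)$ of~\cite{Kuhn}. Biedl, Biniaz, and Lubiw~\cite[Section~7]{BBL} asked whether a constant ratio can be achieved in polynomial time, even if the optimum is assumed to be a constant.

\subsection{Our result}

We answer this question affirmatively, and without the assumption. We give a deterministic polynomial-time $O(1)$-approximation algorithm for the generalized problem with unit disks (Theorem~\ref{theo:main}). By the hardness result of~\cite{EvL}, this ratio is optimal up to a constant factor.

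Our starting point is the algorithm of Liu and Wang~\cite{LW} for covering points by the fewest unit disks when a line separates the points from the centers. They prune a disk if some point outside it is covered both by a disk to its left and by a disk to its right. Each surviving disk can then be treated as a single interval, so the problem becomes one-dimensional. We cannot prune disks, because the disk that replaces a pruned one may raise the membership somewhere. We therefore prune {\em membership constraints}: we apply the rule to $Q$, with the roles of points and disks exchanged. This costs only a factor of $2$, and afterwards every disk contains an interval of the surviving points. The exchanged rule is known from work on hitting sets~\cite{LWhit,KP}.

The resulting 1D problem asks for a path in a directed acyclic graph whose edges carry intervals, such that no position lies in too many intervals of the path. It is a special case of the robust $s$-$t$ path problem, for which the general algorithms have non-constant ratios (see, e.g.,~\cite{BLR}). A direct dynamic program remembers about $\opt$ interval endpoints and has $n^{O(\opt)}$ states. Our main technical contribution is to show that $O(\log n)$ bits suffice for a constant ratio (Section~\ref{sec:1D}). We round the endpoints with a token scheme in the spirit of the q-digest of Shrivastava et al.~\cite{qdigest}. When the optimum exceeds $\log n$, we record only a random sample of the intervals. Each coin is tossed {\em after} its edge is chosen, so the dynamic program cannot exploit the sample. A pessimistic estimator~\cite{Raghavan} then removes the randomness.

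Section~\ref{sec:separable} carries out the pruning for a line-separable case, and Section~\ref{sec:general} reduces the general case to it. The sweep in the former follows Amb\"uhl et al.~\cite{Ambuhl}, and the partition in the latter is a version of the ``sandglass'' of Huang et al.~\cite{Huang}.

\paragraph{\bf The hitting set problem.}
Suppose we must choose some of the given points so that every given unit disk contains at least one of them, and we minimize the largest number of chosen points in a disk. A point $p$ lies in the unit disk centered at $q$ exactly when $q$ lies in the unit disk centered at $p$. Hence our algorithm gives a constant ratio for this problem too.

\paragraph{\bf The dominating set problem.}
Let $P=Q$ be the points defining a unit-disk graph, and let $S$ consist of the unit disks centered at them. We then obtain a constant ratio for finding a dominating set that minimizes the largest number of its vertices in a closed neighborhood.

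\paragraph{\bf The integrality gap.}
The algorithms for unit squares in~\cite{BLSX,GS} are analyzed against the natural linear program, which cannot give a constant ratio for unit disks. For each $r$, Pach and P\'alv\"olgyi~\cite[Lemma~3.1]{PP} construct, in dual form, a set of unit disks and $n=\binom{2r}{r}$ points, each lying in exactly $r$ disks. The points form two classes. In every red-blue coloring of the disks, some point of the first class lies only in red disks or some point of the second class lies only in blue disks. Coloring the disks of a cover blue shows that every cover has membership $r\geq\frac12\log_2 n$. Giving each disk weight $1/r$, however, is a fractional solution of value $1$.

\paragraph{\bf Remark.}
We have chosen simple proofs over good constants. The ratio we prove (just under $5\cdot10^7$) and the exponent of the running time are both very large, so the result is not a practical algorithm.

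\section{Preliminaries}
\label{sec:pre}

An instance $(P,Q,S)$ consists of two point sets, with $n=|P|+|Q|$, and a set of $m$ closed disks of radius $1$. A {\em cover} is a subset of $S$ whose union contains $P$. For $S'\subseteq S$, let $\memb(Q,S')$ be the largest membership in $S'$ of a point of $Q$ (or $0$ if $Q$ is empty). Let $\opt$ be the minimum of $\memb(Q,S')$ over all covers $S'$. We discard instances without a cover, which are easy to recognize.

We write $x(p)$ and $y(p)$ for the coordinates of a point or vector $p$, and $c(s)$ for the center of a disk $s$. Points are ordered by $x$-coordinate and disks by the $x$-coordinates of their centers, with ties broken in an arbitrary fixed way. Both orders are denoted by $\prec$ (``precedes''). No general position assumption is needed.

\paragraph{\bf The ordering property.}
For a disk $s$ with center $c$, let $u_s(x)=y(c)+\sqrt{1-(x-x(c))^2}$ if $|x-x(c)|\leq1$, and $u_s(x)=-\infty$ otherwise. A point $p$ with $y(p)\geq y(c)$ lies in $s$ if and only if $y(p)\leq u_s(x(p))$. The following is the standard fact that upper arcs of unit disks cross at most once.

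\begin{observation}{\em (Ordering Property)}\label{obs:order}
Let $s\prec s'$ be two disks.
\begin{enumerate}
\item If $x_1\leq x_2$, $u_{s'}(x_1)>u_s(x_1)$, and $u_s(x_2)>-\infty$, then $u_{s'}(x_2)>u_s(x_2)$.
\item Let $p\prec q$ be two points such that some horizontal line has $p,q$ on one closed side and $c(s),c(s')$ on the other. Then we cannot have both $p\in s'\setminus s$ and $q\in s\setminus s'$.
\end{enumerate}
\end{observation}
\begin{proof}
In (1) we have $x(c(s'))-1\leq x_1\leq x_2\leq x(c(s))+1$, so both functions are finite on $[x_1,x_2]$. Since $\sqrt{1-x^2}$ is concave and $x(c(s))\leq x(c(s'))$, the difference $u_{s'}-u_s$ is nondecreasing there. For (2), assume by reflection that the points are above the line. If $p\in s'\setminus s$ and $q\in s$, then (1) applies with $x_1=x(p)$ and $x_2=x(q)$, and it gives $q\in s'$. \qed
\end{proof}

\section{The 1D problem}
\label{sec:1D}

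In this section, {\em positions} are the integers in $[1,N]$, an {\em interval} $J$ is a set of consecutive positions, and $\one_J$ is its indicator function. A sequence of nonempty intervals $[l_1,r_1],\ldots,[l_T,r_T]$ is {\em ordered} if $l_j\leq r_i$ whenever $j\leq i$. In other words, no interval lies entirely to the left of an earlier one.

The input consists of an integer $k\geq1$, a directed acyclic graph $G$ with two special vertices $\alpha$ and $\omega$, and a constant number $d$ of copies of $[1,N]$, called {\em axes}. Each edge $e$ carries a possibly empty interval $I_j(e)$ on each axis $j$. A {\em route} is a path from $\alpha$ to $\omega$. Its {\em load} is the maximum, over all axes $j$ and positions $t$, of the number of its edges $e$ with $t\in I_j(e)$. A route is {\em ordered} if, on every axis, its nonempty intervals form an ordered sequence. Assuming that an ordered route of load at most $k$ exists, we want a route of load $O(k)$.

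By adding positions, we may assume that $N=2^h\geq\max\{4,d\}$. Consider the complete binary tree with leaves $1,\ldots,N$, and identify each node with the interval formed by its leaves. Every leaf has $h$ internal ancestors.

\begin{definition}
\begin{itemize}
\item A {\em frame} is a set $X$ of internal nodes that is closed under taking ancestors. Its {\em pieces} are the inclusion-maximal nodes not in $X$. They partition $[1,N]$ into $|X|+1$ intervals.
\item A {\em staircase} is a nonincreasing function from $[1,N]$ to the nonnegative integers that is constant on each piece of some frame with at most $3h$ nodes.
\end{itemize}
\end{definition}

If $k\leq h$, let $\rho=1$ and $K=3k$. Otherwise, let $\rho=h/k$ and $K=8h$. A {\em state} is a tuple $\bg=(g_1,\ldots,g_d)$ of staircases with values at most $K$, and $\mathbf{0}$ is the all-zero state. For an edge $e$ and $\xi\in\{0,1\}$, let $\Next(e,\bg,\xi)$ be the set of states $\bg'$ such that $g'_j\geq g_j+\xi\one_{I_j(e)}$ pointwise for all $j$.

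These definitions describe a game. A player walks from $\alpha$ toward $\omega$. After she chooses an edge, it is {\em marked} ($\xi=1$) with probability $\rho$. She must then move to a state in $\Next(e,\bg,\xi)$, and she loses if there is none. The state is thus always an upper bound on the load of the marked edges.

\paragraph{\bf Algorithm description.}
We compute her best strategy and then follow it, choosing the marks ourselves.

\begin{enumerate}
\item List all states.

\item Compute the losing probabilities $\varphi(v,\bg)$ in reverse topological order. Let $\varphi(\omega,\bg)=0$. For a vertex $v\neq\omega$ and an edge $e=(v,w)$, let
\begin{align*}
\psi(e,\bg,\xi)&=\min\{\varphi(w,\bg') : \bg'\in\Next(e,\bg,\xi)\},\\
\varphi(v,\bg)&=\min_{e\text{ leaving }v}\big(\rho\,\psi(e,\bg,1)+(1-\rho)\,\psi(e,\bg,0)\big),
\end{align*}
where a minimum over the empty set is $1$. If $\varphi(\alpha,\mathbf{0})>1/4$, report failure.

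\item Walk from $\alpha$, starting in state $\mathbf{0}$. Let $a_{j,t}$ count the edges $e$ used so far with $t\in I_j(e)$, and let $b_{j,t}$ count the marked ones among them. At vertex $v$ and state $\bg$, define
\[
\Phi=\varphi(v,\bg)+\frac{1}{2dN}\sum_{j,t}2^{-b_{j,t}}\,(1-\rho/2)^{-a_{j,t}}.
\]
While $v\neq\omega$, take an edge $e$ that attains $\varphi(v,\bg)$. For $\xi\in\{0,1\}$, let $\Phi_\xi$ be the above expression with the first term replaced by $\psi(e,\bg,\xi)$ and the counters updated for $e$ and $\xi$. Choose the $\xi$ with the smaller $\Phi_\xi$ (choose $\xi=1$ if $\rho=1$). Traverse $e$, and move to a state that attains $\psi(e,\bg,\xi)$. On reaching $\omega$, return the route.
\end{enumerate}

The next two subsections prove the following theorem.

\begin{theorem}\label{theo:1D}
For constant $d$, the algorithm runs in time polynomial in $|G|$, $N$, and $\log k$. It either reports failure or returns a route of load at most $15k$. It does not fail if $G$ has an ordered route of load at most $k$.
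\end{theorem}

\subsection{Algorithm correctness}

The main task is to show that staircases can follow an ordered route with little error. The staircases may depend on all intervals of the route, but they must not depend on future marks.

\begin{lemma}\label{lem:round}
Let $J_1,\ldots,J_T$ be an ordered sequence of intervals such that every position lies in at most $k$ of them. Then there are intervals $J'_1,\ldots,J'_T$, with every position in at most $3k$ of them, such that the following holds. For all $\xi_1,\ldots,\xi_T\in\{0,1\}$, one can define staircases $g^0=0,g^1,\ldots,g^T$ such that
\begin{enumerate}
\item $g^i$ does not depend on $\xi_{i+1},\ldots,\xi_T$;
\item $g^i\geq g^{i-1}+\xi_i\one_{J_i}$ for $1\leq i\leq T$;
\item $\max_t g^T(t)\leq\max_t\sum_{i=1}^T\xi_i\one_{J'_i}(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $J_i=[l_i,r_i]$, and let $\gamma_i=\max_{j\leq i}l_j$. Then $\gamma_1\leq\cdots\leq\gamma_T$. Since the sequence is ordered, $\gamma_i\in J_i$.

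\paragraph{\bf Rounding the endpoints.}
Each internal node can hold $k$ tokens, and it is {\em full} when it does. For $i=1,\ldots,T$, the interval $J_i$ places $h$ tokens, one at a time. Each token goes to the highest internal ancestor of the leaf $r_i$ that is not full, and it is discarded if there is no such ancestor. Let $R_i$ be the set of full nodes after $J_i$ is processed. Each $R_i$ is a frame, and $R_1\subseteq\cdots\subseteq R_T$. Let $r'_i$ be the last position of the piece of $R_i$ containing $r_i$.

We repeat the process with fresh tokens, using the leaves $l_i$ in the order $i=T,\ldots,1$. Let $L_i$ be the set of full nodes after $J_i$ is processed, so that $L_1\supseteq\cdots\supseteq L_T$. Let $l'_i$ be the first position of the piece of $L_i$ containing $l_i$. Define $J'_i=[l'_i,r'_i]\supseteq J_i$.

Fix a position $t$, and suppose that $r_i<t\leq r'_i$. The piece of $R_i$ containing $r_i$ also contains $t$, so it is an internal node, and it is not full after $J_i$ is processed. Hence all $h$ tokens that $J_i$ placed for $r_i$ lie on internal ancestors of $t$. These nodes hold at most $hk$ tokens in total, so at most $k$ indices $i$ satisfy $r_i<t\leq r'_i$. Symmetrically, at most $k$ indices satisfy $l'_i\leq t<l_i$. Thus $t$ lies in at most $3k$ of the intervals $J'_i$.

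\paragraph{\bf The frames.}
Let $X_i$ consist of the internal nodes containing $\gamma_i$, the nodes of $R_i$ entirely to the right of $\gamma_i$, and the nodes of $L_i$ entirely to the left of $\gamma_i$. This is a frame, and $\{\gamma_i\}$ is one of its pieces.

The tokens that fill a node of the second kind come from intervals $J_j$ with $j\leq i$ and $r_j>\gamma_i$. As $l_j\leq\gamma_i$, these intervals contain $\gamma_i$. So there are at most $k$ of them, they place at most $hk$ tokens, and they fill at most $h$ nodes. Likewise, the tokens that fill a node of the third kind come from intervals $J_j$ with $j\geq i$ and $l_j<\gamma_i\leq\gamma_j\leq r_j$, and these also fill at most $h$ nodes. Therefore $|X_i|\leq3h$.

We need three properties of these frames.
\begin{enumerate}
\item[(a)] {\em If $j\leq i$ and $r'_j\geq\gamma_i$, then no piece of $X_i$ contains both $r'_j$ and $r'_j+1$.} A node containing both is a proper ancestor of a piece of $R_j$, so it belongs to $R_j\subseteq R_i$. It is not entirely to the left of $\gamma_i$, so it belongs to $X_i$.
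\item[(b)] {\em No piece of $X_i$ contains both $l'_i-1$ and $l'_i$.} In the same way, a node containing both belongs to $L_i$ and is not entirely to the right of $\gamma_i$.
\item[(c)] {\em For $i\geq2$, every piece of $X_{i-1}$ that is not to the right of $\gamma_{i-1}$ is contained in a piece of $X_i$.} It suffices to show that such a piece is not in $X_i$. This is clear for the leaf $\{\gamma_{i-1}\}$. A piece to the left of $\gamma_{i-1}$ is not in $L_{i-1}$, hence not in $L_i$. It is also to the left of $\gamma_i$, so it is not in $X_i$.
\end{enumerate}

\paragraph{\bf The staircases.}
Let $z_i(t)$ be the first position of the piece of $X_i$ containing $t$. With $f_0=F_0=g^0=0$, define
\[
f_i=\sum_{j\leq i}\xi_j\one_{J'_j},\qquad F_i(t)=\max_{t'\geq t}f_i(t'),\qquad g^i(t)=F_i(z_i(t)).
\]
Each $g^i$ is a staircase, and statements (1) and (3) are immediate. To prove (2), note that $J'_1,\ldots,J'_i$ all start at or before $\gamma_i$. Hence $f_i$ is nonincreasing on $[\gamma_i,N]$ and equals $F_i$ there. By (a), $F_i$ is constant on every piece of $X_i$ to the right of $\gamma_i$.

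Fix $i\geq1$ and a position $t$, and let $z=z_i(t)$. We first claim that $F_{i-1}(z)\geq g^{i-1}(t)$. This is trivial for $i=1$, so let $i\geq2$. If $t>\gamma_{i-1}$, then the piece of $X_{i-1}$ containing $t$ is to the right of $\gamma_{i-1}$, and so $g^{i-1}(t)=F_{i-1}(t)\leq F_{i-1}(z)$. If $t\leq\gamma_{i-1}$, then (c) gives $z\leq z_{i-1}(t)$, and the claim holds because $F_{i-1}$ is nonincreasing.

Since $g^i(t)=F_i(z)\geq F_{i-1}(z)$, the claim proves (2) at every $t\notin J_i$. Now let $t\in J_i$. By (b), $z\in J'_i$. As $f_{i-1}$ is nonincreasing on $[\gamma_i,N]$, the maximum defining $F_{i-1}(z)$ is attained in $[z,\max\{z,\gamma_i\}]\subseteq J'_i$. Therefore $g^i(t)=F_i(z)\geq F_{i-1}(z)+\xi_i\geq g^{i-1}(t)+\xi_i$. \qed
\end{proof}

With Lemma~\ref{lem:round}, we can show that the second step does not fail.

\begin{lemma}\label{lem:complete}
If $G$ has an ordered route of load at most $k$, then $\varphi(\alpha,\mathbf{0})\leq1/4$.
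\end{lemma}
\begin{proof}
Let the route have vertices $v_0,\ldots,v_T$ and edges $e_1,\ldots,e_T$. Let $\xi_1,\ldots,\xi_T$ be independent bits, each equal to $1$ with probability $\rho$. On each axis, apply Lemma~\ref{lem:round} to the nonempty intervals of the route, and keep the staircase unchanged at edges whose interval is empty. This gives tuples of staircases $\bg^0=\mathbf{0},\bg^1,\ldots,\bg^T$, where $\bg^i$ depends only on $\xi_1,\ldots,\xi_i$. Let $\mathcal{E}$ be the event that some value in $\bg^T$ exceeds $K$.

If $\mathcal{E}$ occurs, then one of $dN\leq2^{2h}$ fixed sums exceeds $K$, where each sum $Y$ consists of at most $3k$ of the bits. This is impossible if $k\leq h$, since then $K=3k$. If $k>h$, then $\mathrm{E}[2^Y]\leq(1+\rho)^{3k}\leq e^{3h}\leq2^{5h}$, and Markov's inequality gives $\Pr[Y>8h]\leq2^{-3h}$. In both cases, $\Pr[\mathcal{E}]\leq2^{-h}\leq1/4$.

We show by downward induction on $i$ that $\varphi(v_i,\bg^i)\leq\Pr[\mathcal{E}\mid\xi_1,\ldots,\xi_i]$ whenever $\bg^i$ is a state. For $i=T$ the left side is $0$. For $i<T$, consider a possible value of $\xi_{i+1}$. If $\bg^{i+1}$ is a state, then it belongs to $\Next(e_{i+1},\bg^i,\xi_{i+1})$, and the induction hypothesis gives
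\[
\psi(e_{i+1},\bg^i,\xi_{i+1})\leq\Pr[\mathcal{E}\mid\xi_1,\ldots,\xi_{i+1}].
\]
Otherwise $\bg^{i+1}$ has a value larger than $K$. Then $\mathcal{E}$ is certain, and the inequality holds because $\psi\leq1$. Averaging over $\xi_{i+1}$ completes the induction, and the case $i=0$ is the lemma. \qed
\end{proof}

It remains to analyze the third step. The next lemma does not require any route to be ordered.

\begin{lemma}\label{lem:sound}
If $\varphi(\alpha,\mathbf{0})\leq1/4$, then the walk reaches $\omega$ and has load at most $15k$.
\end{lemma}
\begin{proof}
Initially $\Phi\leq1/4+1/2=3/4$, and we show that this bound is maintained. Suppose it holds at $v\neq\omega$. Then $\varphi(v,\bg)<1$, so $v$ has an outgoing edge. Let $e$ be the edge chosen by the algorithm. If $\xi=1$ with probability $\rho$, then $\mathrm{E}[2^{-\xi}]=1-\rho/2$. Hence traversing $e$ leaves each term of the sum in $\Phi$ unchanged in expectation, and $\rho\Phi_1+(1-\rho)\Phi_0=\Phi$. The chosen $\xi$ therefore satisfies $\Phi_\xi\leq3/4$. In particular $\psi(e,\bg,\xi)<1$, so $\Next(e,\bg,\xi)$ is nonempty. The step can thus be made, and $\Phi_\xi$ is the new value of $\Phi$. Since $G$ is acyclic, the walk ends at $\omega$.

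By the definition of $\Next$, we always have $b_{j,t}\leq g_j(t)\leq K$. If $k\leq h$, then every edge is marked, so $a_{j,t}=b_{j,t}\leq3k$. If $k>h$, then $\Phi<1$ implies
\[
e^{\rho a_{j,t}/2}\leq(1-\rho/2)^{-a_{j,t}}\leq2dN\cdot2^{b_{j,t}}\leq2^{10h+1}.
\]
As $h\geq2$, we obtain $a_{j,t}\leq2\ln2\cdot(10h+1)k/h\leq(21\ln2)k<15k$. \qed
\end{proof}

\subsection{Algorithm implementation}

The running time is governed by the number of states.

\begin{lemma}\label{lem:count}
There are at most $(4N^{17})^d$ states, and they can be listed in time polynomial in $N$.
\end{lemma}
\begin{proof}
A frame with at most $3h$ nodes forms, together with its pieces, a binary tree with at most $6h+1$ nodes. We encode it by recording, in preorder, which nodes are pieces. No such code is a prefix of another, so there are at most $2^{6h+1}$ frames. Given the frame, a staircase of a state is a nonincreasing sequence of at most $3h+1$ values in $[0,8h]$. There are at most $\binom{11h+1}{8h}\leq2^{11h+1}$ such sequences. Enumerating all codes and all sequences lists the at most $4N^{17}$ staircases. \qed
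\end{proof}

We compute each set $\Next(e,\bg,\xi)$ by testing all states. If the longest path leaving $v$ has $\lambda$ edges, then $\varphi(v,\bg)$ is an integer multiple of $k^{-\lambda}$ in $[0,1]$. The exponents in $\Phi$ are at most $|G|$. Thus all numbers are rationals of polynomial length, and the algorithm runs in polynomial time with exact arithmetic. Together with Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this proves Theorem~\ref{theo:1D}.

\section{The line-separable case}
\label{sec:separable}

Let $A=[-0.05,0.05]^2$. We call an instance $(P,Q,S)$ {\em line-separable} if $P\subseteq A$ and every disk $s\in S$ intersects $A$ and has $|y(c(s))|\geq1/4$. The points of $Q$ may be anywhere. A disk is {\em lower} or {\em upper} according to whether its center is below or above $A$.

All centers lie in $[-1.05,1.05]^2$, which we divide into $441$ square cells of side $0.1$. We assign each disk to one cell containing its center, and let $S_B$ be the set of disks assigned to the cell $B$. The disks of $S_B$ are either all lower or all upper. For each cell $B=[x_1,x_2]\times[y_1,y_2]$, we partition $Q$ into five {\em parts}:
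\begin{itemize}
\item The {\em top} and {\em bottom} parts contain the points with $y>y_2$ and $y<y_1$, respectively.
\item Among the remaining points, the {\em left} part contains those with $x<x_1-0.8$, the {\em right} part those with $x>x_2+0.8$, and the {\em middle} part the rest.
\end{itemize}

\begin{definition}
Let $Q'$ be the top or bottom part of $B$. A disk $s\in S_B$ {\em skips} a point $q\in Q'$ if $s$ does not contain $q$ but contains a point of $Q'$ preceding $q$ and a point of $Q'$ following $q$. A point of $Q'$ is {\em prunable} if some disk of $S_B$ skips it.
\end{definition}

\paragraph{\bf Algorithm description.}
We reduce the instance to the 1D problem, using one axis for each part of each cell. Thus $d=5\cdot441$, and we take $N=n$.

\begin{enumerate}
\item For each top or bottom part $Q'$ of a cell $B$, remove the prunable points, and number the set $Q^*$ of surviving points in the order $\prec$. The interval of a disk $s\in S_B$ on the axis of $Q'$ is the set of numbers of the points of $Q^*\cap s$. It is an interval because no point of $Q^*$ is skipped.

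For each left, right, or middle part $Q'$ of $B$, the interval of $s\in S_B$ on the axis of $Q'$ is $\{1\}$ if $s$ contains a point of $Q'$, and it is empty otherwise. On the axes of other cells, the intervals of $s$ are empty.

\item Let $p_1\prec\cdots\prec p_{|P|}$ be the points of $P$, and let $\bot$ be an empty dummy disk that precedes all disks. The vertices of $G$ are $\omega$ and all triples $(i,s,s')$, where $0\leq i\leq|P|$, $s$ is a lower disk or $\bot$, and $s'$ is an upper disk or $\bot$. Let $\alpha=(0,\bot,\bot)$. The vertex $(i,s,s')$ has edges
\begin{itemize}
\item to $(i+1,s,s')$ if $p_{i+1}\in s\cup s'$, and to $\omega$ if $i=|P|$;
\item to $(i,\hat s,s')$ for each lower disk $\hat s\succ s$, and to $(i,s,\hat s)$ for each upper disk $\hat s\succ s'$.
\end{itemize}
An edge of the second kind {\em selects} $\hat s$ and carries the intervals of $\hat s$. The other edges carry empty intervals. The graph is acyclic, and the disks selected by any route form a cover.

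\item Run the algorithm of Theorem~\ref{theo:1D} for $k=1,2,\ldots$ until it returns a route, and output the disks selected by that route.
\end{enumerate}

\begin{theorem}\label{theo:separable}
For a line-separable instance, a cover $S'$ with $\memb(Q,S')\leq13230\cdot\max\{1,\opt\}$ can be computed in polynomial time.
\end{theorem}

\subsection{Algorithm correctness}

We first justify the pruning. The next lemma is due to Keszegh and P\'alv\"olgyi~\cite[Section~2]{KP}, who state it for ABA-free hypergraphs. We include a version of their proof for completeness.

\begin{lemma}\label{lem:survive}
Let $Q'$ be the top or bottom part of $B$. If a disk $s\in S_B$ contains a point of $Q'$, then it contains a point of $Q^*$.
\end{lemma}
\begin{proof}
All points in this proof belong to $Q'$ and all disks belong to $S_B$, so Observation~\ref{obs:order}(2) applies. For disks $s_1\prec s_2$, it has the following two forms.
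\begin{enumerate}
\item[(i)] If $q\in s_1\setminus s_2$, then every point of $s_2$ preceding $q$ lies in $s_1$.
\item[(ii)] If $q\in s_2\setminus s_1$, then every point of $s_1$ following $q$ lies in $s_2$.
\end{enumerate}
By (i), the first point of $s$ is not skipped by any disk following $s$. Let $q$ be the last point of $s$ that is not skipped by any disk following $s$. We claim that $q\in Q^*$.

Otherwise, some disk $s_1\prec s$ skips $q$. Let $q'$ be the first point of $s_1$ that follows $q$. By (ii), $q'\in s$. By the choice of $q$, some disk $s_2\succ s$ skips $q'$. By (i), every point of $s_2$ preceding $q'$ lies in $s_1$. By the choice of $q'$, every such point precedes $q$, and in particular $q\notin s_2$. Since $s_2$ has points on both sides of $q'$, it skips $q$. This contradicts the choice of $q$. \qed
\end{proof}

\begin{lemma}\label{lem:loadtomemb}
If a route has load at most $L$, then the set $S'$ of disks it selects has $\memb(Q,S')\leq882L$.
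\end{lemma}
\begin{proof}
Fix a point $q\in Q$ and a cell $B$, and let $Q'$ be the part of $B$ containing $q$. As there are $441$ cells, it suffices to show that at most $2L$ selected disks of $S_B$ contain $q$.

If $Q'$ is a left, right, or middle part, then all these disks have the interval $\{1\}$ on its axis, so there are at most $L$ of them. The same bound holds if $Q'$ is a top or bottom part and $q\in Q^*$. In the remaining case $q$ was pruned. By Lemma~\ref{lem:survive}, a disk of $S_B$ containing $q$ also contains a point of $Q^*$. Since points of $Q^*$ are never skipped, the disk contains the predecessor or the successor of $q$ in $Q^*$. Each of these points lies in at most $L$ selected disks of $S_B$. \qed
\end{proof}

For the converse, we must also control the axes of the left and right parts. There we use the fact that a minimal cover has no redundant disk.

\begin{lemma}\label{lem:nested}
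Let $S_0$ be an inclusion-minimal cover, and let $Q'$ be the left, right, or middle part of $B$. Then at most $\memb(Q,S_0)$ disks of $S_0\cap S_B$ contain a point of $Q'$.
\end{lemma}
\begin{proof}
A point of the middle part is within distance $\sqrt{0.9^2+0.1^2}<1$ of every point of $B$. It therefore lies in all disks of $S_B$, which settles this case. The other two cases are symmetric, so let $Q'$ be the left part.

Consider two disks $s\prec s'$ of $S_0\cap S_B$, with centers $c$ and $c'$. Let $(\Delta_x,\Delta_y)=c'-c$, so that $\Delta_x\geq0$, and let $o=(c+c')/2$. By minimality, $P$ has a point in $s\setminus s'$ and a point in $s'\setminus s$. The segment joining them lies in $A$ and contains a point $z$ equidistant from $c$ and $c'$. Thus $(c'-c)\cdot(o-z)=0$. Since $|x(o-z)|\leq1.1$ and $|y(o-z)|\geq0.2$, it follows that $|\Delta_y|\leq5.5\Delta_x$.

Every $q\in Q'$ satisfies $x(o-q)\geq0.8$ and $|y(o-q)|\leq0.1$. Hence
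\[
\|q-c'\|^2-\|q-c\|^2=2(c'-c)\cdot(o-q)\geq2(0.8-0.55)\Delta_x\geq0,
\]
and so $q\in s'$ implies $q\in s$. Now take the last disk of $S_0\cap S_B$ that contains some point $q\in Q'$. All disks of $S_0\cap S_B$ that contain a point of $Q'$ then contain $q$, and the lemma follows. \qed
\end{proof}

\begin{lemma}\label{lem:membtoload}
$G$ has an ordered route of load at most $\opt$.
\end{lemma}
\begin{proof}
Let $S_0$ be an inclusion-minimal cover contained in an optimal solution. If $p\in P$ lies in a lower disk of $S_0$, assign it to the lower disk $s\in S_0$ that maximizes $u_s(x(p))$, taking the first such disk in case of a tie. This disk contains $p$. Suppose that points $p\prec p'$ were assigned to disks $s'$ and $s$, respectively, with $s\prec s'$. Then $u_{s'}(x(p))>u_s(x(p))$, and Observation~\ref{obs:order}(1) would give $u_{s'}(x(p'))>u_s(x(p'))$, a contradiction. So the assigned lower disks are nondecreasing along $P$. We assign the remaining points to upper disks of $S_0$ symmetrically.

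We obtain a route by passing the points in order, first selecting the disk assigned to each point unless that disk is already part of the current vertex. This route selects only disks of $S_0$, each at most once. On the axis of a top or bottom part, the number of its intervals containing a position is at most the membership in $S_0$ of a point of $Q^*$, which is at most $\opt$. On the other axes, the same bound follows from Lemma~\ref{lem:nested}.

It remains to check that the route is ordered. This is trivial on axes where every nonempty interval is $\{1\}$, so consider a top or bottom part of a cell $B$. The disks of $S_B$ are selected in the order $\prec$. Suppose that $s\prec s'$ have nonempty intervals and that the interval of $s'$ is entirely to the left of that of $s$. Then a point of $Q^*$ in $s'\setminus s$ precedes a point of $Q^*$ in $s\setminus s'$, contrary to Observation~\ref{obs:order}(2). \qed
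\end{proof}

By Lemma~\ref{lem:membtoload} and Theorem~\ref{theo:1D}, the third step stops at some $k\leq\max\{1,\opt\}$ with a route of load at most $15k$. By Lemma~\ref{lem:loadtomemb}, the output has membership at most $882\cdot15k=13230k$. The prunable points and the graph, which has $O(nm^2)$ vertices, can be found by brute force in polynomial time. This proves Theorem~\ref{theo:separable}.

\section{The general case}
\label{sec:general}

We now consider an arbitrary instance $(P,Q,S)$. If the disks that contain no point of $Q$ form a cover, we return them. Hence we may assume that $\opt\geq1$.

We lay a grid of side $0.1$ over the plane and assign each point of $P$ to one cell containing it. Consider a cell $A$ whose set $P_A$ of assigned points is nonempty, and translate the plane so that $A=[-0.05,0.05]^2$. If some disk contains $A$, we use that disk alone for $P_A$, with membership at most $1\leq\opt$. Otherwise, let $S_A$ be the set of disks intersecting $A$. Their centers are at distance more than $1-\sqrt2/20>0.92$ from the origin. Define
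\[
S^v=\{s\in S_A:|y(c(s))|\geq1/4\},\qquad S^h=\{s\in S_A:|x(c(s))|\geq1/4\}.
\]
A disk $s\in S_A\setminus S^v$ has $|x(c(s))|>\sqrt{0.92^2-0.25^2}>0.88$, so it belongs to $S^h$. We call it an {\em east} disk if $x(c(s))>0$ and a {\em west} disk otherwise. In the same way, the disks of $S_A\setminus S^h$ belong to $S^v$ and are called {\em north} or {\em south} disks. With the east disks we associate the cone $C_\rightarrow=\{(x,y):x\geq|y|\}$, and with the other three types its rotated copies $C_\leftarrow$, $C_\uparrow$, and $C_\downarrow$.

\begin{observation}\label{obs:cone}
Let $s$ be an east disk, and let $p,q\in A$. If $p\in s$ and $q-p\in C_\rightarrow$, then $q\in s$. The same holds for the other three types and their cones.
\end{observation}
\begin{proof}
Let $c=c(s)$ and $o=(p+q)/2\in A$. Since $x(c-o)>0.83$ and $|y(c-o)|<0.3$, we have $c-o\in C_\rightarrow$. Any two vectors of $C_\rightarrow$ have a nonnegative inner product, so $\|p-c\|^2-\|q-c\|^2=2(q-p)\cdot(c-o)\geq0$. \qed
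\end{proof}

Let $\mu(z)=y(z)-x(z)$ and $\nu(z)=y(z)+x(z)$. An {\em upward wedge} is either the empty set or a set $\{z:\mu(z)\geq\mu(p),\ \nu(z)\geq\nu(p')\}$ with $p,p'\in P_A$. A {\em downward wedge} is defined with both inequalities reversed. A {\em split} is a partition $(P^v,P^h)$ of $P_A$ in which $P^v$ consists of the points in the union of one upward and one downward wedge. There are $O(n^4)$ splits.

\begin{lemma}\label{lem:split}
For every cover $S_0$, there is a split such that $S_0\cap S^v$ covers $P^v$ and $S_0\cap S^h$ covers $P^h$.
\end{lemma}
\begin{proof}
In this proof we consider only disks of $S_0\cap S_A$. Let $U$ be the set of points of $P_A$ not covered by $S_0\cap S^v$. Each of them lies in an east or west disk, and in no north or south disk. Let $Z$ be the set of points of $P_A$ not covered by $S_0\cap S^h$. Each of them lies in a north or south disk, and in no east or west disk. We need a split in which $P^v$ contains $Z$ and is disjoint from $U$.

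Let $Z_\uparrow$ be the set of points of $Z$ that lie in a north disk, and take $q\in Z_\uparrow$ and $p\in U$. Since $p$ lies in no north disk, Observation~\ref{obs:cone} gives $p-q\notin C_\uparrow$, that is, $q-p\notin C_\downarrow$.
\begin{itemize}
\item If $p$ lies in an east disk, then also $q-p\notin C_\rightarrow$. As $C_\downarrow\cup C_\rightarrow=\{z:\mu(z)\leq0\}$, we get $\mu(p)<\mu(q)$.
\item If $p$ lies in a west disk, then also $q-p\notin C_\leftarrow$. As $C_\downarrow\cup C_\leftarrow=\{z:\nu(z)\leq0\}$, we get $\nu(p)<\nu(q)$.
\end{itemize}
Consider the upward wedge defined by the minimum values of $\mu$ and $\nu$ on $Z_\uparrow$, or the empty wedge if $Z_\uparrow=\emptyset$. It contains $Z_\uparrow$ and, by the two cases above, no point of $U$. Symmetrically, some downward wedge contains the points of $Z$ that lie in a south disk and contains no point of $U$. These two wedges define the required split. \qed
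\end{proof}

For each split, the instance $(P^v,Q,S^v)$ is line-separable, and so is $(P^h,Q,S^h)$ after the coordinates are exchanged. If both have a cover, we apply Theorem~\ref{theo:separable} to them and take the union of the two outputs. Among all splits, we keep the union of smallest membership. By Lemma~\ref{lem:split} applied to an optimal solution, both instances of some split have optimum at most $\opt$. Hence the set we keep covers $P_A$ and has membership at most $26460\cdot\opt$.

Finally, we return the union of the sets chosen for all cells. Every disk chosen for a cell intersects that cell, so it can contain a point $q\in Q$ only if the cell is within distance $2$ of $q$. There are at most $42^2$ such cells. The membership of $q$ is therefore at most $42^2\cdot26460\cdot\opt<5\cdot10^7\cdot\opt$. Since Theorem~\ref{theo:separable} is applied $O(n^5)$ times, we obtain our main result.

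\begin{theorem}\label{theo:main}
There is a deterministic polynomial-time algorithm that takes point sets $P$ and $Q$ and a set $S$ of unit disks covering $P$, and returns a cover $S'\subseteq S$ of $P$ with $\memb(Q,S')=O(\opt)$. In particular, the minimum-membership coverage problem for unit disks has a polynomial-time constant-factor approximation.
\end{theorem}

\end{document}
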